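\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{smpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\textsf{The bounded faces of a tropical variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}
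\maketitle

\begin{abstract}
We prove that the number of bounded $j$-dimensional faces of the tropicalization of a subvariety $X$ of a torus over the Puiseux series is at most the $j$th coefficient of a polynomial $\gamma_X(t)$. This polynomial is built from the critical points of likelihood functions on $X$. Its constant term is the maximum likelihood degree, and for a linear space it recovers Speyer's $g$-polynomial. No smoothness or transversality is assumed. As a consequence, we find the largest possible number of bounded faces of a tropicalized complete intersection of given degrees. This extends Speyer's $f$-vector theorem from linear equations to equations of all degrees.
\end{abstract}

\section{\textsf{Introduction}}

Speyer \cite{Spe08} conjectured that no tropical linear space has more bounded faces than a generic intersection of tropical hyperplanes. In \cite{Spe09} he proved this for tropicalizations of linear spaces over the field $K=\C\{\!\{s\}\!\}$ of Puiseux series. The difficulty is that when hyperplanes are not tropically transverse, the tropicalization of their intersection cannot be read from their tropicalizations. The same difficulty arises for equations of higher degree, where there is no matroid to help and arbitrary singularities occur.

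\begin{question}\label{question}
Let $X$ be a subvariety of the torus $T=(K^*)^n$. How many bounded faces of dimension $j$ can $\Trop(X)$ have?
\begin{enumerate}
\item \emph{(Arbitrary varieties)} Is there a sharp bound in terms of the algebraic geometry of $X$, without reference to the valuation?
\item \emph{(Complete intersections)} What is the maximum when $X$ is a complete intersection of hypersurfaces of degrees $\delta_1,\ldots,\delta_c$?
\end{enumerate}
\end{question}

We answer both parts. A \emph{face} of $\Trop(X)$ is a pair $(\sigma,Y)$, where $\sigma\subseteq\R^n$ is a maximal connected region over which the complex variety $Y$ is an irreducible component of the initial degeneration of $X$. The dimension of $\sigma$ is that of the largest torus $T_Y$ preserving $Y$, and we write $Y^\flat=Y/T_Y$. If all initial degenerations are irreducible, as they are for linear spaces, the faces are the pieces of the coarsest stratification of the set $\Trop(X)$.

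The bound comes from maximum likelihood estimation. Let a data vector $w$ move in a general $j$-dimensional projective space. The critical points of $x_1^{w_1}\cdots x_n^{w_n}$ on $X$ then trace out a $j$-dimensional variety over $\PP^j$. For a smooth complete model $Z$ of this variety, set
\[
\gamma_j(X)=\dim H^0\big(Z,\omega_Z(1)\big),\qquad \gamma_X(t)=\sum_j\gamma_j(X)\,t^j .
\]
Thus $\gamma_0(X)$ is the maximum likelihood degree of $X$. Section~\ref{sec:2} has the precise definitions.

\begin{thm}\label{thm:main}
Let $X\subsetneq T$ be any irreducible closed subvariety.
\begin{enumerate}
\item Coefficient by coefficient,
\[
\gamma_X(t)\ \geq \sum_{(\sigma,Y)\text{ bounded face}} t^{\dim\sigma}\,\gamma_{Y^\flat}(t).
\]
In particular, $\Trop(X)$ has at most $\gamma_j(X)$ bounded faces of dimension $j$.
\item If $X$ is sch\"on, the displayed inequality is an equality.
\end{enumerate}
\end{thm}

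\begin{thm}\label{thm:ci}
Let $1\le c<n$, and let $f_1,\ldots,f_c\in K[x_1,\ldots,x_n]$ have degrees $\delta_1,\ldots,\delta_c\geq1$. The tropicalizations of the $(n-c)$-dimensional irreducible components of $V(f_1,\ldots,f_c)\subset T$ have in total at most $\Gamma_j$ bounded faces of dimension $j$, where
\[
\Gamma(t)=\sum_j\Gamma_jt^j=[z^n]\ (1+tz)^{\delta_1+\cdots+\delta_c-1}\prod_{i=1}^c\frac{u_i}{1-u_i},
\qquad u_i=\frac{(1+tz)^{\delta_i}-1}{t}.
\]
Some choice of $f_1,\ldots,f_c$ attains this bound for all $j$ at once.
\end{thm}

When every $\delta_i$ is $1$ we get $\Gamma_j=\binom{c-1}{j}\binom{n-j-1}{c-1}$, which is Speyer's bound. For two quadrics in $(K^*)^4$ we get at most $48$ vertices, $72$ bounded edges, and $25$ bounded two-dimensional faces.

Our starting point was the theorem of Ardila-Mantilla, Eur, and Penaguiao \cite{AEP} that the beta invariant counts the tropical critical points of a matroid. It is the tropical counterpart of the formula for the maximum likelihood degree of a linear model; see \cite{ABF,CHKS,Huh}. The beta invariant is also the first coefficient of the polynomial $g_M(t)$ that Speyer introduced to prove his bound \cite{Spe09,FS}. For a linear space with connected matroid $M$ we have $g_M(t)=t\,\gamma_X(t)$ (Example~\ref{ex:linear}). In that case Theorem~\ref{thm:main} is due to Speyer \cite{Spe09}, as is the idea of applying Kawamata--Viehweg vanishing to generic slices. Following work of Berget and Fink \cite{BF} and others, Wang \cite{Wang} has recently shown that $g_M$ has nonnegative coefficients for all matroids, which settles Speyer's conjecture for all tropical linear spaces.

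Less is known beyond linear spaces. Steffens and Theobald \cite{ST} studied face numbers of intersections of tropical hypersurfaces, and Joswig and Schr\"oter \cite{JS} bounded face numbers in terms of a tropical basis. For sch\"on varieties, Helm and Katz \cite{HK} and Katz and Stapledon \cite{KS} used limit Hodge structures to bound Betti numbers of a complex parametrizing $\Trop(X)$. Our faces are modeled on the cells of that complex. The constant term of Theorem~\ref{thm:main}.1 is a form of the known semicontinuity of maximum likelihood and Gauss degrees \cite{CHKS,CK}.

In Section~\ref{sec:3} we prove Theorem~\ref{thm:main}.1. We degenerate the variety of critical points, rather than $X$ itself, and attach to each bounded face a system of residues on the special fiber. In Section~\ref{sec:4} we show that for sch\"on varieties there are no other such systems, which gives Theorem~\ref{thm:main}.2. In Section~\ref{sec:5} we compute $\gamma_X$ and deduce Theorem~\ref{thm:ci}.

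\section{\textsf{Notation and preliminaries}}\label{sec:2}

\subsection{\textsf{The likelihood correspondence}}

In this subsection the ground field is $\C$ or $K$. The valuation plays no role here, and the two fields are abstractly isomorphic. Subvarieties of $T$ are closed, irreducible, and different from $T$. Let $\PP=\PP^{n-1}$ be the space of data vectors $w$, and let $\alpha_w=\sum_k w_k\,dx_k/x_k$.

\begin{defin}\cite{Huh}
The \emph{likelihood correspondence} of a subvariety $X\subset T$ is the closure $C_X\subset T\times\PP$ of the set of pairs $(x,w)$ such that $x$ is a smooth point of $X$ at which $\alpha_w|_X$ vanishes. We write $\pi$ for the projection to $\PP$.
\end{defin}

This is the projectivized conormal variety of $X$, so it is irreducible of dimension $n-1$.

Let $T_X$ be the identity component of the stabilizer of $X$, let $N_X\subseteq\R^n$ be the span of its cocharacters, and let $\PP_X\subseteq\PP$ be the linear subspace orthogonal to $N_X$. The variety $X^\flat=X/T_X\subset T/T_X$ has finite stabilizer and data space $\PP_X$, and $C_X$ is the preimage of $C_{X^\flat}$ in $T\times\PP_X$. The next lemma is well known.

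\begin{lm}\label{lm:dominant}
The image $\pi(C_X)$ is dense in $\PP_X$. Hence $C_{X^\flat}\to\PP_X$ is dominant and generically finite.
\end{lm}

\begin{proof}
Let $A$ be the affine cone over the closure of $\pi(C_X)$. Clearly $A$ is orthogonal to $N_X$. The cone over $C_X$ is Lagrangian for $\sum dw_k\wedge dx_k/x_k$. Therefore its fiber over a general $w\in A$ has the constant tangent space $(T_wA)^\perp$ in logarithmic coordinates, and it is a finite union of cosets of a subtorus with this Lie algebra. There are only countably many subtori, so the subtorus does not depend on $w$. It then preserves $X$, and the cone $A$ equals its constant tangent space. Thus $A^\perp$ lies in the span of $N_X$.
\end{proof}

Let $V$ be an irreducible variety with a map $\pi$ to $\PP$. Choose a smooth complete birational model $\widetilde V$ on which $\pi$ is a morphism, and put
\[
\Omega(V)\coloneqq H^0\big(\widetilde V,\omega_{\widetilde V}(1)\big),
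\]
where twists always refer to $\pi^*\OO(1)$. This space does not depend on the model. If $W$ is a smooth complete variety with a morphism to $\PP$ and $\rho:W\dashrightarrow V$ is a dominant rational map over $\PP$, then $\rho^*$ embeds $\Omega(V)$ in $H^0(W,\Omega_W^{\dim V}(1))$.

\begin{defin}
For a linear subspace $\Lambda\subseteq\PP$ let $Z_X(\Lambda)=C_X\cap\pi^{-1}(\Lambda)$. For $0\le j\le n-1$ and a general $\Lambda$ of dimension $j$, define
\[
\gamma_j(X)\coloneqq\sum_V\dim\Omega(V),
\]
where $V$ ranges over the irreducible components of $Z_X(\Lambda)$.
\end{defin}

By Bertini's theorem on a resolution of $C_X$, the set $Z_X(\Lambda)$ is empty or of pure dimension $j$, and the sum is the same for all general $\Lambda$. If $T_X$ is trivial, then $\gamma_0(X)\geq1$ by Lemma~\ref{lm:dominant}, and each $V$ dominates $\Lambda$. If $T_X$ is not trivial, then each $V$ is birational to a product $V'\times\PP^1$ on which $\pi$ factors through $V'$, so $\gamma_X=0$.

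\begin{smpl}\label{ex:basic}
If $\gamma_0(X)=1$, then $Z_X(\Lambda)$ is birational to $\Lambda$, so $\gamma_X(t)=1$.

If $X$ is a curve with $\gamma_0(X)=m>0$ and $\Lambda$ is a line, then $Z_X(\Lambda)$ is birational to $X$. Riemann--Roch gives $\gamma_1(X)=g-1+m$, where $g$ is the geometric genus. For a smooth or nodal curve with $k$ punctures we have $m=2g-2+k$. Theorem~\ref{thm:main} then gives the familiar bounds of $2g-2+k$ vertices and $3g-3+k$ bounded edges.
\end{smpl}

\subsection{\textsf{The faces of a tropical variety}}

We refer to \cite{MS} for the basics of tropical geometry. Let $X\subset T$ be a subvariety of dimension $d$ over $K$. For $q\in\Q^n$, the \emph{initial degeneration} $\ini_qX\subset(\C^*)^n$ is the special fiber of the closure of $s^{-q}X$ over the valuation ring. Its points are the leading coefficients of the points of $X(K)$ with valuation $q$. We use the same notation for closed subsets of $T\times\PP$, with $s^{-q}$ acting on the first factor. Initial degenerations preserve pure dimension when they are nonempty. We regard them as sets, except that $X$ is called \emph{sch\"on} if all the schemes $\ini_qX$ are smooth \cite{HK,Tev}.

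The existence of Gr\"obner complexes \cite[Sections 2.5, 2.6]{MS} gives a finite set $\cA$ of affine functions $q\mapsto\langle u,q\rangle+a$, with $u\in\Z^n$ and $a\in\Z$, such that $\ini_qX$ and $\ini_qC_X$ are constant on each relatively open cell $\tau$ of the hyperplane arrangement of $\cA$. We denote them by $\ini_\tau X$ and $\ini_\tau C_X$. Their components are invariant under the subtorus $T_\tau$ whose cocharacter space is parallel to $\tau$. The set $\Trop(X)$ is the union of the cells with $\ini_\tau X\neq\emptyset$.

\begin{defin}
For a complex subvariety $Y$, let $U_Y$ be the union of the cells $\tau$ such that $Y$ is an irreducible component of $\ini_\tau X$. A \emph{face} of $\Trop(X)$ is a pair $(\sigma,Y)$ where $\sigma$ is a connected component of $U_Y$. It is \emph{bounded} if $\sigma$ is.
\end{defin}

There are finitely many faces. They cover $\Trop(X)$ and do not depend on $\cA$.

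\begin{lm}\label{lm:open}
If $(\sigma,Y)$ is a face, then $\sigma$ is an open subset of a translate of $N_Y$.
\end{lm}

\begin{proof}
Each cell $\tau\subseteq U_Y$ has $T_\tau\subseteq T_Y$. So $U_Y$ lies in finitely many translates of $N_Y$, and $\sigma$ lies in one of them. For rational $q\in\sigma$, rational $v\in N_Y$, and small rational $\epsilon>0$, we have $\ini_{q+\epsilon v}X=\ini_v(\ini_qX)\supseteq\ini_vY=Y$. Hence $\sigma$ is open in this translate.
\end{proof}

\begin{rem}
Near $q$, the set $\Trop(X)$ agrees with $q+\Trop(\ini_qX)$, and the lineality space of $\Trop(Y)$ is $N_Y$ when $Y$ is irreducible. So if all nonempty $\ini_qX$ are irreducible, the $j$-dimensional faces are the connected components of the set of points where $\Trop(X)$ has local lineality of dimension exactly $j$. In general, faces may cross one another. For instance, if $X$ is a curve and $\ini_qX$ is a union of two cosets of different subtori, then two edges pass through $q$, and $q$ does not count as a vertex.
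\end{rem}

\begin{smpl}\label{ex:conic}
Let $X=V(1+x_1+x_2+sx_1x_2)$, a rational curve with four punctures. Its bounded faces are the vertex $(0,0)$ with $Y=V(1+x_1+x_2)$, the vertex $(-1,-1)$ with $Y=V(x_1+x_2+x_1x_2)$, and the open segment between them with $Y=V(x_1+x_2)$. Each $Y^\flat$ has maximum likelihood degree $1$, and $\gamma_X(t)=2+t$.
\end{smpl}

We will need the fact that limits of conormal varieties are conormal \cite{Kle}; see also \cite{CK}.

\begin{lm}\label{lm:conormal}
Every irreducible component of $\ini_\tau C_X$ equals $C_S$ for some subvariety $S\subseteq\ini_\tau X$. If $Y$ is a component of $\ini_\tau X$, then $C_Y$ is a component of $\ini_\tau C_X$.
\end{lm}

\begin{proof}
Take a rational $q\in\tau$, and normalize the closure of the cone over $s^{-q}C_X$. After extracting a root of $s$, this family is smooth over the base at the generic points of its special fiber. The relative form $\sum w_k\,dx_k/x_k$ vanishes on the generic fiber, so it vanishes at those points too. It therefore vanishes on the cone over any component $C$ of $\ini_\tau C_X$. By generic smoothness $C\subseteq C_S$, where $S$ is the image of $C$ in the torus, and both have dimension $n-1$. The second claim follows because $\PP$ is complete, so that $\ini_\tau C_X$ maps onto $\ini_\tau X$.
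\end{proof}

\subsection{\textsf{Semistable models and residues}}

A \emph{semistable model} is a regular scheme $\cZ$, proper and flat over $\C[[s]]$, whose special fiber $\cZ_0$ is a reduced simple normal crossings divisor. Suppose that $\cZ$ has relative dimension $j$ and comes with a morphism $\pi$ to $\PP$. A \emph{stratum of codimension $p$} is a connected component of the intersection of $p+1$ components of $\cZ_0$.

If the stratum $W$ is a divisor in the stratum $W'$, the residue sequence
\[
0\to\omega_{W'}(1)\to\omega_{W'}(W)(1)\to\omega_W(1)\to0
\]
gives a map $\Omega(W)\to H^1(W',\omega_{W'}(1))$. Order the components of $\cZ_0$. If $W$ lies on $E_0<\cdots<E_p$ and $W'$ is obtained by omitting $E_k$, let $[W:W']=(-1)^k$. Adding these maps with these signs defines
\[
\partial_p:\bigoplus_{\operatorname{codim}W=p}\Omega(W)\longrightarrow\bigoplus_{\operatorname{codim}W'=p-1}H^1(W',\omega_{W'}(1)),\qquad \partial_0=0.
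\]
The residue sequence for the sum of all such divisors $W\subset W'$ shows the following.
\begin{quote}
$(*)$\quad The $W'$-component of $\partial_p\big((\eta_W)_W\big)$ vanishes if and only if some section of $\omega_{W'}(\sum W)(1)$ has residue $[W:W']\,\eta_W$ along each $W$.
\end{quote}

\begin{lm}\label{lm:hodge}
If $Z$ is the generic fiber of $\cZ$, then $\dim H^0(Z,\omega_Z(1))=\sum_p\dim\ker\partial_p$.
\end{lm}

\begin{proof}
We use two standard facts about a semistable model. First, the cohomology groups of its structure sheaf are free and commute with base change \cite{DJ}. Second, the Mayer--Vietoris spectral sequence
\[
E_1^{p,q}=\bigoplus_{\operatorname{codim}W=p}H^q(W,\OO)\ \Longrightarrow\ H^{p+q}(\cZ_0,\OO)
\]
degenerates at $E_2$, being the part $\mathrm{Gr}_F^0$ of the weight spectral sequence \cite[Section 1]{Fri}.

The preimage of a general complex quadric in $\PP$ is transverse to all strata, so the double cover of $\cZ$ branched along it is again a semistable model. The anti-invariant part of its structure sheaf is $\OO(-1)$. Both facts therefore hold with $\OO(-1)$ in place of $\OO$, and
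\[
\dim H^j(Z,\OO(-1))=\sum_p\dim E_2^{p,j-p}.
\]
Strata of codimension $p+1$ have dimension less than $j-p$, so $E_2^{p,j-p}$ is the cokernel of $E_1^{p-1,j-p}\to E_1^{p,j-p}$. This map is Serre dual to $\partial_p$, and Serre duality on $Z$ finishes the proof.
\end{proof}

\section{\textsf{Proof of the main theorem via residues}}\label{sec:3}

Fix $X$ and $j$. Let $\cS$ be the finite set of subvarieties $S$ that occur in Lemma~\ref{lm:conormal} as $\tau$ varies. For $S\in\cS$ let $B_S\subset\PP_S$ be the closure of the set of points with an infinite fiber in $C_{S^\flat}$. Since $C_{S^\flat}$ is irreducible and generically finite over $\PP_S$, the set $B_S$ has codimension at least $2$ in $\PP_S$.

Choose a general $j$-plane $\Lambda\subseteq\PP$ defined over $\C$. Such planes are Zariski dense among those defined over $K$, so we may assume that $\Lambda$ computes $\gamma_j(X)$. We may also assume the following for all $S,S'\in\cS$, where $\Lambda_S=\Lambda\cap\PP_S$.
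\begin{itemize}
\item[(G1)] $\Lambda_S$ is a general subspace of $\PP_S$ of dimension $j-\dim T_S$, or is empty if this number is negative. In particular, $Z_S(\Lambda)$ is empty or of pure dimension $j$.
\item[(G2)] If $S\neq S'$, then $Z_S(\Lambda)$ and $Z_{S'}(\Lambda)$ have no common component.
\item[(G3)] If $\Lambda_{S'}$ is nonempty and lies in $\PP_S$ (resp.\ $B_S$), then $\PP_{S'}$ lies in $\PP_S$ (resp.\ $B_S$).
\end{itemize}

The monomials $s^ax^u$ attached to the functions in $\cA$ give an embedding of $Z_X(\Lambda)$ in $\PP^n\times\Lambda\times(\PP^1)^{\cA}$. Apply resolution of singularities and semistable reduction \cite{KKMS} to its closure. This may require replacing $s$ by a root, which only dilates $\Trop(X)$. We obtain a semistable model $\cZ$ with a morphism $\pi$ to $\Lambda$, and a horizontal divisor $D$, such that:
\begin{itemize}
\item $\cZ_0+D$ has simple normal crossings;
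\item the complement of $D$ in the generic fiber maps properly and birationally onto $Z_X(\Lambda)$;
\item each of the monomials $s^ax^u$ is a morphism $\cZ\to\PP^1$.
\end{itemize}
By Lemma~\ref{lm:hodge}, $\gamma_j(X)=\sum_p\dim\ker\partial_p$. Our task is to produce elements of these kernels.

We first place the strata in $\R^n$. For a component $E$ of $\cZ_0+D$, let $q(E)=(\ord_Ex_1,\ldots,\ord_Ex_n)$. An \emph{extended stratum} is a connected component $W$ of an intersection $E_0\cap\cdots\cap E_a\cap D_1\cap\cdots\cap D_b$, where the $E_k$ are components of $\cZ_0$, the $D_l$ are components of $D$, and $a,b\geq0$. It has codimension $a+b$ in $\cZ_0$, and it is a stratum when $b=0$. Let $W^\circ\subseteq W$ be the complement of the remaining components of $\cZ_0+D$, and let
\[
\Delta_W=\operatorname{conv}\big(q(E_0),\ldots,q(E_a)\big)+\operatorname{cone}\big(q(D_1),\ldots,q(D_b)\big).
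\]
Write $N_W$ for the linear space parallel to $\Delta_W$ and $T_W$ for the corresponding subtorus. If $u\in\Z^n$ is orthogonal to $N_W$, then $\chi^u\coloneqq s^{-\langle u,q(E_0)\rangle}x^u$ is a unit along $W^\circ$. These units, together with $\pi$, define a morphism
\[
\rho_W:W^\circ\to (T/T_W)\times\Lambda .
\]

\begin{lm}\label{lm:strata}
Let $W$ be an extended stratum.
\begin{enumerate}
\item The relative interior of $\Delta_W$ lies in a single cell $\tau(W)$.
\item Suppose that a $K$-point of $\cZ-D$ lies over $(x,w)\in Z_X(\Lambda)$ and specializes to $y\in W^\circ$. Then $q=\val(x)$ is in the relative interior of $\Delta_W$, and $\rho_W(y)$ is the reduction of $(s^{-q}x,w)$, taken modulo $T_W$.
\item There is a component $C_S$ of $\ini_{\tau(W)}C_X$ such that $T_W\subseteq T_S$ and $\rho_W(W^\circ)\subseteq Z_S(\Lambda)/T_W$.
\end{enumerate}
\end{lm}

\begin{proof}
The zeros and poles of $s^ax^u$ do not meet, so its orders along the components through $W$ are all nonnegative or all nonpositive. Hence each function in $\cA$ has constant sign on the relative interior of $\Delta_W$, which proves 1.

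At a $K$-point as in 2, the local equations of the $E_k$ and $D_l$ have positive valuations, and those of the $E_k$ add up to $\val(s)=1$. Each coordinate of $x$ is a unit times a monomial in these equations, and 2 follows.

Every point of $W^\circ$ is the specialization of such a $K$-point. So 3 follows from 1, 2, Lemma~\ref{lm:conormal}, and the irreducibility of $W^\circ$.
\end{proof}

A \emph{marked face} is a triple $(\sigma,Y,V)$, where $(\sigma,Y)$ is a bounded face of dimension $i\le j$ and $V$ is a component of $Z_{Y^\flat}(\Lambda_Y)$. By (G1), $V$ has dimension $j-i$ and dominates $\Lambda_Y$, and
\begin{equation}\label{eq:sumV}
\sum_V\dim\Omega(V)=\gamma_{j-i}(Y^\flat).
\end{equation}

\begin{defin}
An extended stratum $W$ \emph{belongs to} the marked face $(\sigma,Y,V)$ if it has codimension $i=\dim\sigma$, it satisfies $N_W=N_Y$ and $\tau(W)\subseteq\sigma$, and $\rho_W$ maps $W^\circ$ dominantly to $V$.
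\end{defin}

Such a $W$ is always a stratum. Indeed, $\dim\Delta_W=\operatorname{codim}W$ forces every $q(D_l)$ to be nonzero, while $\Delta_W\subseteq\overline\sigma$ is bounded. This is the only use we make of boundedness.

\begin{lm}\label{lm:exists}
Every marked face has a stratum that belongs to it, and no stratum belongs to two marked faces.
\end{lm}

\begin{proof}
A stratum $W$ that belongs to $(\sigma,Y,V)$ determines the preimage $\widehat V$ of $V$ in $T\times\PP$, which is a component of $Z_Y(\Lambda)$. It thus determines $Y$ by (G2), and then $\sigma$, which contains $\tau(W)$.

For existence, choose a rational point $q\in\sigma$ that lies in no polyhedron $\Delta_W$ of dimension less than $i$. By Lemma~\ref{lm:conormal} and (G1), $\widehat V$ is a $j$-dimensional component of $\ini_qC_X\cap\pi^{-1}(\Lambda)$. Over a discrete valuation ring of definition, the closure of $s^{-q}C_X$ has dimension $n$, and $\Lambda$ imposes $n-1-j$ equations on it. By Krull's theorem, every component of the resulting scheme has dimension at least $j+1$. Hence $\widehat V$ lies in the closure of its generic fiber, that is, $\widehat V\subseteq\ini_qZ_X(\Lambda)$.

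Each point of $\widehat V$ therefore comes from a $K$-point of $\cZ-D$ with $\val(x)=q$, and this $K$-point specializes into some $W^\circ$. By Lemma~\ref{lm:strata} we have $q\in\Delta_W$ and $\tau(W)\subseteq\sigma$, so $N_W=N_Y$ by the choice of $q$. There are finitely many $W$, so for one of them the closure of $\rho_W(W^\circ)$ contains $V$. For this $W$ we have $\dim W\geq j-i$ and $\operatorname{codim}W\geq\dim\Delta_W=i$. Both are then equalities, and $W$ belongs to $(\sigma,Y,V)$.
\end{proof}

The next lemma is the main step. It says that across each wall of $\Delta_W$, either the face continues or the data vector moves in a new direction.

\begin{lm}\label{lm:wall}
Let $W$ belong to $(\sigma,Y,V)$, and let $W'$ be a stratum in which $W$ is a divisor. If $\pi|_{W'}$ is not generically finite, then $\tau(W')\subseteq\sigma$, and the composition
\[
\rho:W'\overset{\rho_{W'}}{\dashrightarrow}(T/T_{W'})\times\Lambda\longrightarrow(T/T_Y)\times\Lambda
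\]
maps $W'$ dominantly to $V$.
\end{lm}

\begin{proof}
The polytope $\Delta_{W'}$ is a facet of the simplex $\Delta_W$, so $N_{W'}$ is a hyperplane in $N_Y$. The irreducible variety $\pi(W')$ has dimension at most $j-i$ and contains $\pi(W)=\Lambda_Y$, so it equals $\Lambda_Y$.

Let $C_S$ be the component of $\ini_{\tau(W')}C_X$ that Lemma~\ref{lm:strata}.3 provides for $W'$. Then $\Lambda_Y\subseteq\PP_S$, so $\PP_Y\subseteq\PP_S$ by (G3). Thus
\[
N_{W'}\subseteq N_S\subseteq N_Y,
\]
and one of these inclusions is an equality.

Suppose that $N_S=N_{W'}$. Then $\PP_Y$ is a hyperplane in $\PP_S$, so it does not lie in $B_S$, and by (G3) neither does $\Lambda_Y$. The image of $\rho_{W'}$ lies in $C_{S^\flat}$, so it is generically finite over $\Lambda_Y$. Choose $u\in\Z^n$ orthogonal to $N_{W'}$ but not to $N_Y$. The rational function $\chi^u$ on $W'$ factors through $\rho_{W'}$, so it is algebraic over $\C(\Lambda_Y)$. The valuation $\ord_W$ is trivial on $\C(\Lambda_Y)$, because $W$ dominates $\Lambda_Y$, and hence $\ord_W\chi^u=0$. On the other hand, if $E$ is the component of $\cZ_0$ that cuts $W$ out of $W'$, and $E_0$ is a component containing $W'$, then
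\begin{equation}\label{eq:order}
\ord_W\chi^u=\langle u,\,q(E)-q(E_0)\rangle\neq0 .
\end{equation}
This is a contradiction.

Therefore $N_S=N_Y$. The image of $\rho$ is then an irreducible subset of $Z_{S^\flat}(\Lambda_S)$, which has pure dimension $j-i$. The map $\rho$ is regular along $W^\circ$ and restricts to $\rho_W$ there. So the closure of its image contains $V$, and must equal $V$. Now (G2) gives $S=Y$. Thus $Y$ is a component of $\ini_{\tau(W')}X$, that is, $\tau(W')\subseteq U_Y$. Since $\tau(W')$ meets the closure of $\sigma$, it lies in $\sigma$.
\end{proof}

Given a marked face $(\sigma,Y,V)$, fix a nonzero alternating $i$-form $\theta$ on $N_Y$. For a stratum $W$ that belongs to it and lies on $E_0<\cdots<E_i$, set
\[
\theta(W)=\theta\big(q(E_1)-q(E_0),\ldots,q(E_i)-q(E_0)\big)\neq0 .
\]
For $\eta\in\Omega(V)$, define $c(\eta)\in\bigoplus_{\operatorname{codim}W=i}\Omega(W)$ by
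\[
c(\eta)_W=\begin{cases}\theta(W)\,\rho_W^*\eta&\text{if $W$ belongs to $(\sigma,Y,V)$,}\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lm}\label{lm:cycle}
We have $\partial_i\,c(\eta)=0$.
\end{lm}

\begin{proof}
We may assume that $i\geq1$. Let $W'$ be a stratum of codimension $i-1$ that contains a stratum belonging to $(\sigma,Y,V)$. No other $W'$ receives a contribution.

If $\pi|_{W'}$ is generically finite, then $\OO(1)$ is nef and big on $W'$. In this case $H^1(W',\omega_{W'}(1))=0$ by Kawamata--Viehweg vanishing, and there is nothing to check.

Otherwise Lemma~\ref{lm:wall} applies. With $\rho$ and $u$ as in that lemma and its proof, consider the twisted rational form of top degree
\[
\varphi=\frac{d\chi^u}{\chi^u}\wedge\rho^*\eta
\]
on $W'$. The form $\rho^*\eta$ is regular, so $\varphi$ has at most simple poles, along the zeros and poles of $\chi^u$. These divisors are extended strata $W\subset W'$. Regard $\rho$ as a map to the complete variety $\widetilde V$, so that it is defined at the generic point of $W$. The residue of $\varphi$ along $W$ is then $\ord_W(\chi^u)\,(\rho|_W)^*\eta$.

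Suppose that this residue is nonzero. Then $W$ dominates $\widetilde V$, so the functions $\chi^{u'}$ with $u'$ orthogonal to $N_Y$ are units at its generic point. This means that $N_W\subseteq N_Y$. Since $\ord_W\chi^u\neq0$, we get $N_W=N_Y$ and $\rho|_W=\rho_W$. The relative interior of $\Delta_{W'}$ lies in $\sigma$, so Lemma~\ref{lm:open} shows that the relative interior of $\Delta_W$ meets $\sigma$. Hence $\tau(W)\subseteq\sigma$, and $W$ belongs to $(\sigma,Y,V)$. In particular, $\varphi$ has no pole along $D$.

Conversely, let $W\subset W'$ belong to $(\sigma,Y,V)$. Then $\rho|_W=\rho_W$. By \eqref{eq:order}, both $[W:W']\,\theta(W)$ and $\ord_W\chi^u$ are values at $q(E)-q(E_0)$ of fixed nonzero linear forms on the line $N_Y/N_{W'}$. Their ratio $\kappa$ therefore depends only on $W'$.

We conclude that $\kappa\varphi$ has residue $[W:W']\,c(\eta)_W$ along every stratum $W$ that is a divisor in $W'$, and that it has no other poles. The result follows from $(*)$.
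\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.1]
By Lemmas~\ref{lm:exists} and \ref{lm:cycle}, each marked face gives an injective linear map $c:\Omega(V)\to\ker\partial_{\dim\sigma}$, and the images for different marked faces are supported on disjoint sets of strata. Lemma~\ref{lm:hodge} and \eqref{eq:sumV} now give
\[
\gamma_j(X)=\sum_p\dim\ker\partial_p\ \geq\sum_{(\sigma,Y,V)}\dim\Omega(V)=\sum_{\substack{(\sigma,Y)\text{ bounded}\\ \dim\sigma\le j}}\gamma_{j-\dim\sigma}(Y^\flat).
\]
Each bounded face of dimension $j$ contributes $\gamma_0(Y^\flat)$, which is at least $1$ by Lemma~\ref{lm:dominant}.
\end{proof}

\begin{smpl}
The inequality can be strict. Let $Y=V(f)$ be a general nodal plane cubic over $\C$, and let $X=V(f+sg)$ for a general cubic $g$. The only bounded face is $(\{0\},Y)$. Example~\ref{ex:basic} gives $\gamma_X(t)=9+9t$ and $\gamma_Y(t)=7+6t$.
\end{smpl}

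\section{\textsf{Proof of equality via toric degenerations}}\label{sec:4}

When $X$ is sch\"on there is an explicit choice of $\cZ$. We use the following results from \cite[Sections 2 and 3]{HK}, which build on work of Tevelev \cite{Tev} and of Luxton and Qu.

After extracting a root of $s$, there is a unimodular polyhedral complex $\Sigma$ with support $\Trop(X)$, refining the cells of $\cA$, such that the closure $\cX$ of $X$ in the toric scheme of $\Sigma$ is a semistable model transverse to all torus orbits. Its intersection with the orbit of a cell $\tau\in\Sigma$ is $(\ini_\tau X)/T_\tau$. The strata of $\cX_0$ of codimension $p$ are the closures of the varieties $Y/T_\tau$, where $\tau$ is a bounded $p$-dimensional cell and $Y$ is a component of $\ini_\tau X$.

\begin{proof}[Proof of Theorem \ref{thm:main}.2]
By transversality, the forms $dx_k/x_k$ generate the relative logarithmic cotangent bundle of $\cX$. The relations among them form a vector bundle. Its projectivization lies in $\cX\times\PP$, and restricts to $C_X$ over $X$ and to $C_Y/T_\tau$ over $Y/T_\tau$. Let $\cZ$ be the preimage of a general complex $j$-plane $\Lambda$ in this projective bundle. By Bertini's theorem, $\cZ$ is a semistable model whose generic fiber computes $\gamma_j(X)$.

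The strata of $\cZ_0$ are indexed by triples $(\tau,Y,V)$, with $\tau$ and $Y$ as above and $V$ a component of $Z_{Y^\flat}(\Lambda_Y)$. The stratum $W$ with this index is birational to $V\times(T_Y/T_\tau)$, with $\pi$ factoring through $V$. Hence $\Omega(W)=\Omega(V)$ if $T_\tau=T_Y$, and $\Omega(W)=0$ otherwise.

An element of $\ker\partial_p$ thus consists of forms $\eta_{\tau,Y,V}\in\Omega(V)$, where $\tau$ is a bounded $p$-dimensional cell in a $p$-dimensional face $(\sigma,Y)$. Fix $\sigma$, $Y$, and $V$. Write $\eta_\tau=\eta_{\tau,Y,V}$, and set $\eta_\tau=0$ for the unbounded $p$-dimensional cells of $\sigma$.

Let $\tau'\subseteq\sigma$ be a bounded cell of dimension $p-1$. By Lemma~\ref{lm:open} it separates two $p$-dimensional cells $\tau_+$ and $\tau_-$ of $\sigma$. The stratum $W'$ indexed by $(\tau',Y,V)$ is birational to $V\times\C^*$. The closure of a general orbit of $\C^*$ is a projective line, whose two boundary points lie over the torus orbits of $\tau_+$ and $\tau_-$. Apply the residue theorem on this line to the form provided by $(*)$. It gives $\eta_{\tau_+}=\pm\eta_{\tau_-}$. The same relation holds when $\tau'$ is unbounded, since both sides are then zero.

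As $\sigma$ is a connected $p$-dimensional manifold, its $p$-dimensional cells are connected through its cells of dimension $p-1$. So any one of the forms $\eta_\tau$ determines the others, and all of them vanish if $\sigma$ is unbounded. Therefore $\sum_p\dim\ker\partial_p$ is at most the sum of $\dim\Omega(V)$ over the marked faces. With Lemma~\ref{lm:hodge} and Theorem~\ref{thm:main}.1, this proves the equality.
\end{proof}

\section{\textsf{Linear spaces and complete intersections}}\label{sec:5}

For a smooth variety with a good compactification, $\gamma_X$ is a holomorphic Euler characteristic.

\begin{prop}\label{prop:formula}
Let $X\subset T$ be smooth. Suppose that it has a smooth compactification $\overline X$ with simple normal crossings boundary $D$, such that the forms $dx_k/x_k$ generate $\Omega^1_{\overline X}(\log D)$. Then the polynomial
\[
\sum_p\chi\Big(\overline X,\ {\textstyle\bigwedge^p}\,T_{\overline X}(-\log D)\Big)\,(-1-t)^p
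\]
has constant term $\gamma_0(X)$. If this term is nonzero, the polynomial equals $\gamma_X(t)$.
\end{prop}

\begin{proof}
The form $\alpha_w$ is a section of $\Omega^1_{\overline X}(\log D)\boxtimes\OO(1)$ on $\overline X\times\Lambda$. For general $\Lambda$ of dimension $j$, its zero scheme $Z$ is a smooth complete model of $Z_X(\Lambda)$. The Koszul resolution and the identity $\chi(\PP^j,\OO(-p-1))=(-1)^j\binom pj$ give
\[
\chi(Z,\omega_Z(1))=(-1)^j\chi(Z,\OO(-1))=\sum_p(-1)^p\binom pj\,\chi\Big(\overline X,\ {\textstyle\bigwedge^p}\,T_{\overline X}(-\log D)\Big).
\]
For $j=0$ the left side is $\gamma_0(X)$. If $\gamma_0(X)\neq0$, then $\OO(1)$ is nef and big on $Z$, and the left side is $\gamma_j(X)$ for every $j$ by Kawamata--Viehweg vanishing.
\end{proof}

\begin{smpl}\label{ex:linear}
Let $X$ be the intersection of $T$ with a projective linear space whose matroid $M$ is connected, and let $\overline X$ be its wonderful compactification. Write $\lambda_y(F)=\sum_py^p\bigwedge^pF$. In terms of the tautological bundles on the permutohedral variety,
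\[
g_M(t)=-\chi\big(\lambda_{-1-t}(\mathcal S_M)\,\lambda_{-1}(\mathcal Q_M^\vee)\big)
\]
by \cite{FS,BEST}; see \cite[Section 1.2]{Wang}. By \cite[Sections 7 and 8]{BEST}, the second factor is the class of $\OO_{\overline X}$, and the restriction of $\mathcal S_M$ to $\overline X$ has the class of $T_{\overline X}(-\log D)\oplus\OO$. Since $\lambda_{-1-t}(\OO)=-t$, Proposition~\ref{prop:formula} gives $g_M(t)=t\,\gamma_X(t)$. In particular $\gamma_0(X)=\beta(M)$, the number of tropical critical points found in \cite{AEP}.
\end{smpl}

Call a system of polynomials of degrees $\delta_1,\ldots,\delta_c$ \emph{nondegenerate} if it defines a smooth complete intersection $\overline X\subset\PP^n$ that is transverse to all coordinate subspaces. This is a nonempty Zariski open condition on the coefficients. Since $c<n$, the variety $X=\overline X\cap T$ is then irreducible.

\begin{lm}\label{lm:generic}
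If $X$ is defined by a nondegenerate system, then $\gamma_X(t)=\Gamma(t)$.
\end{lm}

\begin{proof}
Transversality gives the exact sequence $0\to T_{\overline X}(-\log D)\to\OO^n\to\bigoplus_i\OO(\delta_i)\to0$, so Proposition~\ref{prop:formula} applies. We compute in the Grothendieck ring of $\PP^n$ with coefficients in $\Q(t)$. Let $y=1-h$ be the class of $\OO_{\PP^n}(-1)$. Then $h^{n+1}=0$, and the Euler characteristic of a class $F(h)$ is $[h^n]\,F(h)/y$. The class of $\OO_{\overline X}$ is $\prod_i(1-y^{\delta_i})$. The polynomial of Proposition~\ref{prop:formula} is therefore
\[
(-t)^n\,[h^n]\ \frac1y\prod_{i=1}^c\frac{1-y^{\delta_i}}{1-(1+t)y^{-\delta_i}}
=(-t)^n\,[h^n]\ y^{\delta_1+\cdots+\delta_c-1}\prod_{i=1}^c\frac{1-y^{\delta_i}}{y^{\delta_i}-1-t}.
\]
Substitute $h=-tz$, so that $y^{\delta_i}=1+tu_i$. The expression becomes $\Gamma(t)$. Its constant term is $[z^n]\prod_i\delta_iz/(1-\delta_iz)$, which is positive.
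\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
Let $X_1,\ldots,X_m$ be the $(n-c)$-dimensional components of $V(f_1,\ldots,f_c)$ in $T$. We prove the bound first and then its sharpness.

\medskip
1. By Theorem~\ref{thm:main}.1, it is enough to show that $\sum_k\gamma_{X_k}(t)\le\Gamma(t)$. This statement does not involve the valuation. Using a field isomorphism $K\cong\C$, we may therefore assume that the $f_i$ have complex coefficients.

Choose a nondegenerate complex system $g_1,\ldots,g_c$. Since $s$ is transcendental over $\C$, the system $f_i+sg_i$ is nondegenerate over $K$. Let $X$ be the variety it defines. Every component of the subscheme that these polynomials cut out of the torus over $\C[[s]]$ has dimension at least $n-c+1$. Hence each $X_k$ lies in the closure of $X$, and is a component of $\ini_0X$.

If $T_{X_k}$ is trivial, then $(\{0\},X_k)$ is a bounded face of $\Trop(X)$. If it is not, then $\gamma_{X_k}=0$. A second application of Theorem~\ref{thm:main}.1, followed by Lemma~\ref{lm:generic}, gives
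\[
\sum_k\gamma_{X_k}(t)\le\gamma_X(t)=\Gamma(t).
\]

\medskip
2. Consider the Cayley polytope
\[
P=\Big\{(\lambda,a)\in\R^c_{\geq0}\times\R^n_{\geq0}\ \Big|\ \sum_i\lambda_i=1,\ \ \sum_ka_k\le\sum_i\delta_i\lambda_i\Big\}.
\]
Its lattice points $(e_i,a)$ index the monomials $x^a$ of degree at most $\delta_i$. It is obtained from a unimodular simplex by adding the coordinates $a_1,\ldots,a_n$ one at a time, each bounded between $0$ and an integral affine function of the earlier coordinates that is nonnegative on the polytope built so far. Polytopes of this kind have regular unimodular triangulations \cite{DHZ}.

Choose integer heights that induce such a triangulation, and choose $f_1,\ldots,f_c$ whose coefficients have these heights as valuations. Coefficient vectors with prescribed valuations are Zariski dense, so we may take the system to be nondegenerate. Let $X$ be the variety it defines.

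For any $q$, the supports of the initial forms $\ini_qf_i$ together form a simplex of the triangulation. By unimodularity, after a monomial change of coordinates and a rescaling, these forms become monomial multiples of expressions $1+y_1+\cdots+y_k$ in disjoint sets of variables. Their common zero scheme is empty or smooth of codimension $c$. By the Jacobian criterion the rescaled $f_i$ define a scheme that is smooth over the valuation ring along it, so it equals $\ini_qX$.

Thus $X$ is sch\"on, and for each face, $Y^\flat$ is a product of hyperplanes $V(1+y_1+\cdots+y_k)$. On such a hyperplane the only critical point is $y_l=-w_l/(w_1+\cdots+w_k)$. So $\gamma_0(Y^\flat)=1$, and $\gamma_{Y^\flat}(t)=1$ by Example~\ref{ex:basic}. Theorem~\ref{thm:main}.2 and Lemma~\ref{lm:generic} show that $\Trop(X)$ has exactly $\Gamma_j$ bounded faces of dimension $j$.
\end{proof}

\begin{rem}
Our proofs use residue characteristic zero, through generic smoothness, semistable reduction, Hodge theory, and Kawamata--Viehweg vanishing. We do not know whether Theorem~\ref{thm:ci} holds in positive residue characteristic when some $\delta_i>1$. For linear equations it does, by \cite{Wang}.
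\end{rem}

\end{document}
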